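\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blowup for the Euler--Poincar\'e equation]
{An elementary proof of the Li--Yu--Zhai blowup theorem
for the Euler--Poincar\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yu and Zhai proved that a solution of the Euler--Poincar\'e equation on
$\R^d$, $d\ge2$, blows up in finite time if its initial momentum is
$\nabla\phi_0$, where $\phi_0\not\equiv0$ is radial and $\phi_0(0)\ge0$.
We prove this using only integration by parts and the Cauchy--Schwarz
inequality. The point is that one weighted integral of the radial momentum
satisfies a closed Riccati inequality. The proof is the same in all dimensions
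and needs neither energy conservation nor Littlewood--Paley theory. It also
removes the Besov hypothesis in dimension two and gives an explicit bound for
the lifespan.
\end{abstract}

\maketitle

\section{Introduction}

The Euler--Poincar\'e equation for a vector field $u(x,t)$ on $\R^d$ is
\begin{equation}\label{EP}
\partial_t m_i+u_j\partial_j m_i+m_j\partial_i u_j+m_i\partial_j u_j=0,
\qquad m=(1-\Delta)u,
\end{equation}
with summation over $j$. The case $m=(1-\alpha\Delta)u$, $\alpha>0$, reduces to
this one by scaling.

The only result about \eqref{EP} that we use is the local theory of Chae and
Liu \cite{CL}, which defines the solution in question:
\begin{quote}
If $u_0\in H^s(\R^d)$ and $s>\frac d2+3$, then \eqref{EP} has a unique maximal
classical solution $u\in C([0,T^*);H^s)$ with $u(\cdot,0)=u_0$, where
$0<T^*\le\infty$. If $T^*<\infty$, then
$\limsup_{t\uparrow T^*}\|u(t)\|_{H^s}=\infty$.
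\end{quote}
When $T^*<\infty$ we say that $u$ blows up in finite time. For $R>0$ and a
bounded function $f$, write
\[
\langle f\rangle_R=\int_{\R^d}f(x)\,e^{-|x|/R}\,dx\Big/\int_{\R^d}e^{-|x|/R}\,dx .
\]

\begin{theorem}
Let $d\ge2$ and $s>\frac d2+3$. Let $\phi_0\in H^{s-1}(\R^d)$ be real-valued
and radial, and let $u$ be the maximal solution of \eqref{EP} with
$u_0=(1-\Delta)^{-1}\nabla\phi_0$.
\begin{enumerate}
\item[(a)] If $\phi_0(0)\ge0$ and $\phi_0\not\equiv0$, then $u$ blows up in
finite time.
\item[(b)] If $\phi_0(0)>\langle\phi_0\rangle_R$ for some $R\ge1$, then
\[
T^*\le\frac{(d+6)R^2}{\phi_0(0)-\langle\phi_0\rangle_R}.
\]
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Part (a) is the main theorem of Li, Yu and Zhai \cite[Theorem~1.3]{LYZ}, which
answered a question of Chae and Liu. They assume $\phi_0\in H^k$ with
$k>\frac d2+4$, and also $\phi_0\in\dot B^0_{1,\infty}$ if $d=2$. Their proof
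has four ingredients.
\begin{enumerate}
\item[(i)] Low-frequency estimates for the stress tensor show that
$m(t)=\nabla\phi(t)$, where $\phi(t)$ stays in $H^k$ and solves a nonlocal
scalar equation.
\item[(ii)] With $v$ the radial component of $u$, this equation gives the
monotonicity formula
\begin{equation}\label{LYZid}
\frac{d}{dt}\phi(0,t)=\frac12\big(\dv u(0,t)\big)^2
+(d-1)\int_0^\infty\frac{v^2}{r}\,dr .
\end{equation}
\item[(iii)] For $d\ge3$, energy conservation and a radial Sobolev inequality
control $(1-\Delta)^{-1}\phi$ far from the origin. This turns \eqref{LYZid}
into a Riccati inequality.
\item[(iv)] For $d=2$ the energy is not enough. A Littlewood--Paley estimate in
$\dot B^0_{1,\infty}$ and an interpolation inequality give
$\|\phi(t)\|_{L^2}\lesssim(1+t)^{1/2}$. Working at a time-dependent radius then
gives $\frac{d}{dt}\phi(0,t)\gtrsim\phi(0,t)^2/(1+t)$, which just suffices.
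\end{enumerate}

To my knowledge, this has been the only proof of the full statement. Bauer,
Preston and Valletta \cite{BPV1} gave a Lagrangian proof, by comparison with the
Liouville equation, for data with $\phi_0'(r)\le0$ for all $r$. In \cite{BPV2}
they obtained blowup very simply by extending one-dimensional Camassa--Holm
solutions to $\R^d$, but those solutions have infinite energy and are not
radial. Luo, Yin and Zheng \cite{LuoYZ} recently treated planar flows with
swirl, with a lifespan bound, when the potential is large at the origin. To
reach the condition $\phi_0(0)\ge0$ without swirl, they keep the Besov
hypothesis and invoke the growth estimate in (iv).

\subsection*{What is new}
The proof below dispenses with (i), (iii) and (iv). We replace $\phi(0,t)$ by a
weighted integral $A_R$ of the radial momentum, which in terms of the potential
is $\phi(0,t)-\langle\phi(t)\rangle_R$. It satisfies
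\[
A_R'\ge\frac{A_R^2}{(d+6)R^2}\qquad(R\ge1).
\]
The constant does not depend on the solution, so no a priori estimate is needed.
The price is one more integration by parts than in the derivation of
\eqref{LYZid}. The removal of the Besov hypothesis and part (b) are
by-products.

The underlying monotonicity is due to \cite{LYZ}: identity \eqref{id} below is a
weighted form of \eqref{LYZid}, which we prove from scratch. Proving blowup
through a weighted average is the classical method of Kaplan \cite{K}, and
Sideris \cite{S} used a weighted radial momentum for compressible fluids.

\section{Proof of the theorem}

\subsection*{Step 1. The radial equation}
For every orthogonal matrix $Q$, the field $Q^Tu(Qx,t)$ solves \eqref{EP} with
the same initial data, so it equals $u$ by uniqueness. Hence
\[
u=v(r,t)\,\frac xr,\qquad m=\mu(r,t)\,\frac xr,\qquad r=|x|,\qquad v(0,t)=0 .
\]
Put $D=\dv u=v_r+(d-1)v/r$. Since $u$ is curl-free, $\Delta u=\nabla\dv u$, and
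so
\[
\mu=v-D_r .
\]
On the positive $x_1$-axis, the first component of \eqref{EP} reads
$\mu_t+(v\mu)_r+D\mu=0$. Here $v\mu=v^2-vD_r$ and
$D\mu=\frac12(v^2-D^2)_r+(d-1)v^2/r$. Therefore
\begin{equation}\label{rad}
-\mu_t=\Big(\frac32v^2-\frac12D^2-vD_r\Big)_r+(d-1)\frac{v^2}{r}.
\end{equation}

Since $s>\frac d2+3$, the field $u$ and its spatial derivatives up to order three
are continuous and bounded on $\R^d\times[0,T]$ for each $T<T^*$. Thus $v$,
$v_r$, $v/r$, $D$, $D_r$, $D_{rr}$ and $\mu_t$ are continuous and bounded for
$t\le T$. The weights below decay exponentially, so we may differentiate under
the integral sign and integrate by parts with no boundary terms at infinity. An
integral without limits is taken over $0<r<\infty$ with respect to $dr$.

\subsection*{Step 2. A weighted momentum}
For $R\ge1$ define
\[
w(r)=w_R(r)=\frac{r^{d-1}e^{-r/R}}{(d-1)!\,R^d},\qquad
\psi(r)=\psi_R(r)=\int_r^\infty w(\rho)\,d\rho,\qquad
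A_R(t)=-\int\psi\mu .
\]
Then $\psi'=-w$, $\ \psi(0)=\int w=1$, and
$\int r\psi=\frac12\int r^2w=\frac12d(d+1)R^2$. The weight is chosen so that
\begin{equation}\label{key}
(wv)_r=w\,(D-v/R).
\end{equation}

Substituting $\mu=v-D_r$ and integrating by parts, we get
\begin{equation}\label{A}
A_R=-D(0,t)-\int\psi v+\int wD .
\end{equation}
Next, multiply \eqref{rad} by $\psi$ and integrate by parts. Since $v(0,t)=0$,
\[
A_R'=\frac12D(0,t)^2+(d-1)\int\psi\,\frac{v^2}{r}
+\int w\Big(\frac32v^2-\frac12D^2-vD_r\Big).
\]
By \eqref{key}, $-\int wvD_r=\int(wv)_rD=\int w\,(D^2-vD/R)$. Hence
\begin{equation}\label{id}
A_R'=\frac12D(0,t)^2+(d-1)\int\psi\,\frac{v^2}{r}
+\int w\Big(\frac32v^2-\frac{vD}{R}+\frac12D^2\Big).
\end{equation}

\subsection*{Step 3. The Riccati inequality}
Call the three terms on the right of \eqref{id} $X$, $Y$ and $Z$. Since
$|vD|/R\le|vD|\le\frac32v^2+\frac16D^2$, we have $Z\ge\frac13\int wD^2$. So all
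three terms are nonnegative. Each controls the corresponding term of \eqref{A}.
Indeed $D(0,t)^2=2X$, and by Cauchy--Schwarz and $d\le2(d-1)$,
\[
\Big(\int\psi v\Big)^2\le\int r\psi\cdot\int\psi\,\frac{v^2}{r}\le(d+1)R^2\,Y,
\qquad
\Big(\int wD\Big)^2\le\int wD^2\le3Z .
\]
One more application of Cauchy--Schwarz gives
\begin{equation}\label{ric}
A_R^2\le\big(2+(d+1)R^2+3\big)(X+Y+Z)\le(d+6)R^2A_R' .
\end{equation}
If $A_R(t_0)>0$ for some $t_0\in[0,T^*)$, then by \eqref{ric} the function
$1/A_R$ is positive on $[t_0,T^*)$ and has derivative at most $-1/((d+6)R^2)$
there. Consequently
\begin{equation}\label{life}
A_R(t_0)>0\quad\Longrightarrow\quad T^*\le t_0+\frac{(d+6)R^2}{A_R(t_0)} .
\end{equation}

\subsection*{Step 4. Conclusion}
At time zero $\mu=\phi_0'$, so
\[
A_R(0)=-\int\psi\phi_0'=\phi_0(0)-\int w\phi_0=\phi_0(0)-\langle\phi_0\rangle_R .
\]
Thus (b) is \eqref{life} with $t_0=0$.

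To prove (a), fix $t_0\in(0,T^*)$. The function $\phi_0$ is continuous, tends to
zero at infinity and is not identically zero. So it is not constant, and
$v(\cdot,0)\not\equiv0$. By continuity,
\[
\delta:=(d-1)\int_0^{t_0}\!\!\int_0^\infty\psi_1\,\frac{v^2}{r}\,dr\,dt>0 .
\]
For every $R\ge1$ we have $\psi_R(r)=\psi_1(r/R)\ge\psi_1(r)$. Integrating
$A_R'\ge Y$ in time therefore gives
\[
A_R(t_0)\ge A_R(0)+\delta\ge\delta-\langle\phi_0\rangle_R .
\]
By dominated convergence,
$\langle\phi_0\rangle_R=\int w_1(r)\phi_0(Rr)\to0$ as $R\to\infty$. So
$A_R(t_0)>0$ for large $R$, and $T^*<\infty$ by \eqref{life}. \qed

\section{Remarks}

\begin{remark}[Lifespan]
Suppose $a=\phi_0(0)>0$. Cauchy--Schwarz and the bound
$\int_{\R^d}e^{-|x|}dx\ge\int_{\R^d}e^{-\sum|x_i|}dx=2^d$ give
$|\langle\phi_0\rangle_R|\le2^{-d}R^{-d/2}\|\phi_0\|_{L^2}$. This is at most
$a/4$ when $R=\max\{1,(\|\phi_0\|_{L^2}/a)^{2/d}\}$. Hence (b) yields, in every
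dimension $d\ge2$ and with no size restriction,
\[
T^*\le\frac{4(d+6)}{3a}\,
\max\Big\{1,\Big(\frac{\|\phi_0\|_{L^2}}{a}\Big)^{4/d}\Big\}.
\]
\end{remark}

\begin{remark}[Negative potentials]
In \cite[Theorem~1.7]{LYZ}, everywhere negative potentials that lead to blowup
are constructed by solving the equation backwards in time. Part (b) gives
explicit ones. The function $\phi_0=-(\varepsilon+|x|^2)e^{-|x|^2}$ satisfies
$\phi_0(0)>\langle\phi_0\rangle_1$ when $\varepsilon=0$, hence also for small
$\varepsilon>0$.
\end{remark}

\begin{remark}[The Camassa--Holm equation]
Identities \eqref{A} and \eqref{id} also hold for odd solutions in dimension
one. For $d=R=1$ we have $w=\psi=e^{-r}$, and they become $A_1=-u_x(0,t)$ and
\[
-\frac{d}{dt}u_x(0,t)=\frac12u_x(0,t)^2
+\int_0^\infty e^{-x}\Big(u^2+\frac12u_x^2\Big)dx .
\]
This is the classical identity behind the blowup of odd Camassa--Holm solutions
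with negative slope at the origin \cite{CE}. So the single identity \eqref{id}
links that argument ($d=R=1$) with the formula \eqref{LYZid} of Li, Yu and Zhai
(formally $R=\infty$).
\end{remark}

\end{document}
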